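\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[linktocpage=true,colorlinks=true]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\oK}{\overline{\mc K}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Bi-Hamiltonian equations in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study evolution equations in two or more space dimensions
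which have two local or non-local Poisson structures, or just a recursion operator.
Under non-degeneracy assumptions, we prove that such an equation
is formally linearizable, or has a Lax pair of vector fields,
or has a dispersion law of one exceptional form, possible only in dimension two.
For scalar equations with irreducible symbol, the linearization is a contact transformation,
and otherwise the Lax pair depends essentially on the unknown.
We also prove that the KP equation has only one rational Poisson structure, up to a factor.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\frac{du}{dt}=F$ be an evolution equation,
and let $D_F$ be the Frechet derivative of $F$.
Magri \cite{Mag78} discovered that integrability can be explained
by the presence of two Poisson structures $H_0$ and $H_1$ for the equation.
Their ratio $R=H_1H_0^{-1}$ is a \emph{recursion operator}, that is,
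\begin{equation}\label{eq:rec}
\partial_t(R)=[D_F,R]\,.
\end{equation}
In one space dimension this mechanism covers most of the known integrable equations,
provided that non-local Poisson structures are allowed.
De Sole and Kac \cite{DSK13} developed the theory of these structures
as rational matrix pseudodifferential operators.
De Sole, Kac and Valeri \cite{DSKV14} showed how they arise by Dirac reduction,
and found in this way the bi-Hamiltonian structure of a reduced Drinfeld-Sokolov hierarchy.

In several space dimensions the picture is different.
The second heavenly equation is bi-Hamiltonian \cite{NNS05},
and recursion operators have been constructed
for many equations with a Lax pair of vector fields \cite{MS12,Ser17}.
For the Kadomtsev-Petviashvili (KP) equation, on the other hand,
only a bilocal substitute is known \cite{SF88}.
Marvan and Sergyeyev \cite{MS12} pointed out that the class of equations
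with a recursion operator has not been characterized.
Sergyeyev \cite[Conj.1]{Ser17} conjectured that recursion operators
of a certain first order type always produce a Lax pair.

In this paper we show that a recursion operator forces one of three structures.
We consider systems of any order $m$ (in the sense of Douglis and Nirenberg),
with any number of components, in $d\geq2$ space dimensions.
We assume that no component of the characteristic variety is a cylinder.
The operator $R$ can be any rational matrix operator
such that $R-c$ is invertible for all constants $c$.
We prove (Theorem \ref{thm:main}) that one of the following holds:
\begin{enumerate}[(a)]
\item the system is formally linearizable;
\item $m=1$, and there are commuting vector fields $X_\lambda,Y_\lambda$
whose annihilators sweep out a component of the characteristic variety;
\item $m\geq2$, $d=2$, and a branch of the dispersion law has the form
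$\omega=(\xi\cdot k)^{m-1}(\eta\cdot k)$.
\end{enumerate}
All three cases occur, and no integrability is assumed.
In particular, for $d\geq3$ a dispersive system ($m\geq2$) with such an operator
is always formally linearizable.

For scalar equations with irreducible symbol we obtain more (Theorem \ref{thm:scalar}).
In case (a) the equation is contact equivalent to a linear one.
In the remaining case the dependence of the Lax pair on $u$
cannot be removed by a contact transformation.
Finally, we prove that every rational recursion operator of the KP equation
is a constant (Theorem \ref{thm:kp}).

The closest earlier result is due to Zakharov and Konopelchenko \cite{ZK84}.
They expanded a recursion operator in powers of the field, in the momentum representation,
and concluded that multidimensional nonlinear equations, KP among them,
have no recursion operator with regular kernels.
The idea that resonances of waves are the obstruction comes from their work
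and from that of Zakharov and Schulman \cite{ZS88}.
The examples above show that the obstruction is not absolute.
We replace the expansion by an exact identity at the generic solution,
so the coefficients may be singular at $u=0$ and may depend on $x$.
This identity is an instance of the functoriality and symmetry of the Atiyah class
(cf. \cite{Kap99}).
The Lax pair is then obtained from Gabber's involutivity theorem \cite{Gab81}.

We prove necessary conditions only; for constructions in the opposite direction
see \cite{MS12,Ser17}.
The ground field is $\mb C$.

\section{Non-local Poisson structures and recursion operators}\label{sec:2}

\subsection{Evolution equations}

Fix $d\geq2$ and let $n=d+1$.
The independent variables are $x_1,\dots,x_d$ and $x_n=t$.
Consider the germs, at a fixed point, of holomorphic functions
in finitely many of the variables $x_i$, $t$, $u_j^{(\alpha)}$,
where $1\leq j\leq N$ and $\alpha\in\mb Z_+^d$.
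Let $\mc K$ be their field of fractions and $\oK$ its algebraic closure.
Let $\partial_1,\dots,\partial_d$ be the total derivatives,
and let $\mc D=\mc K[\partial_1,\dots,\partial_d]$.
The Frechet derivative of $f\in\mc K$ is a row $D_f\in\mc D^N$.
An evolution equation
\begin{equation}\label{eq:ev}
\frac{du}{dt}=F\,,\qquad F\in\mc K^N\,,
\end{equation}
defines the total derivative $\partial_n=\partial_t$, and we have
\begin{equation}\label{eq:frechet}
D_{\partial_if}=\partial_i\circ D_f\quad(i\leq d)\,,\qquad
D_{\partial_tf}=\partial_t(D_f)+D_f\circ D_F\,.
\end{equation}
Here $\partial_t$ acts on an operator by differentiating its coefficients.

We fix integers $m\geq1$ and $\nu_1,\dots,\nu_N$
such that $(D_F)_{ij}$ has order at most $m+\nu_i-\nu_j$.
Write $k=(k',k_n)$, where $k'=(k_1,\dots,k_d)$.
Let $M(k')$ be the matrix of the symbols of these orders.
The \emph{characteristic variety} is
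$$
\Sigma=\{k\in\oK^n\mid P(k)=0\}\,,\qquad P(k)=\det\big(k_n-M(k')\big)\,.
$$
Each of its components is invariant under the scaling $\tau\cdot k=(\tau k',\tau^mk_n)$.
An equation or system of order $N$, solved for $\partial_t^Nu$,
takes the form \eqref{eq:ev} with $m=1$ when the lower $t$-derivatives are added as unknowns.

If $m\geq2$, we omit $t$ from the arguments of the functions in $\mc K$.
We put $n_0=n$ if $m=1$, and $n_0=d$ if $m\geq2$.
In both cases an element of $\oK$ killed by $\partial_1,\dots,\partial_{n_0}$ lies in $\mb C$.

\begin{definition}\label{def:basic}
\begin{enumerate}[(i)]
\item
A variety is a \emph{cylinder} if it is invariant under a non-zero translation.
Equation \eqref{eq:ev} is \emph{genuinely multidimensional}
if no irreducible component of $\Sigma$ is a cylinder.
\item
Let $v=(v_1,\dots,v_N)$ be new differential variables, with $\partial_tv=D_Fv$.
Equation \eqref{eq:ev} is \emph{formally linearizable} if there is a series
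$$
\Phi=u+v+\Phi_2(v)+\Phi_3(v)+\dots
$$
such that $\partial_t\Phi=F(\Phi)$.
Here $\Phi_j$ is a differential polynomial in $v$ over $\mc K$, homogeneous of degree $j$,
and $F(\Phi)$ is expanded in Taylor series at $u$.
\item
Let $\mc K_\lambda$ be the algebraic closure of $\mc K(\lambda)$, with $\partial_i\lambda=0$.
A \emph{characteristic Lax pair} consists of two linearly independent commuting vector fields
$X_\lambda,Y_\lambda\in\sum_{i=1}^n\mc K_\lambda\partial_i$
with the following property:
the Zariski closure over $\oK$ of their annihilator is a component of $\Sigma$.
\end{enumerate}
\end{definition}

Thus the series in (ii) transforms the equation, near a generic solution, into its linearization.
The annihilators in (iii) are linear subspaces of codimension $2$,
which sweep out a component of $\Sigma$ as $\lambda$ varies.

\subsection{Rational operators}

The ring $\mc D$ is an Ore domain.
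Its skewfield of fractions $Q$ consists of the \emph{rational operators}.
The order and the symbol $\sigma$ extend multiplicatively to $Q$.
The graded ring $\mb F=\gr Q$ is the localization of $\mc K[k']$
at the non-zero homogeneous polynomials.
We denote by $\widehat Q$ the completion of $Q$ with respect to the order.

\begin{definition}
A \emph{recursion operator} for \eqref{eq:ev} is a matrix $R\in\Mat_{N\times N}Q$
satisfying \eqref{eq:rec}.
It is \emph{non-degenerate} if $R-c$ is invertible for every $c\in\mb C$.
An \emph{invariant structure} is a matrix $H\in\Mat_{N\times N}Q$ such that
\begin{equation}\label{eq:inv}
\partial_t(H)=D_F\circ H+H\circ D_F^*\,.
\end{equation}
\end{definition}

Equation \eqref{eq:inv} says that the flow preserves $H$.
A local Poisson structure is preserved by its Hamiltonian flows \cite[Ch.7]{Olv93},
and we take this as part of the meaning of ``Hamiltonian'' in the non-local case.
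We shall use neither the Jacobi identity nor compatibility.
If $H_0,H_1$ are invariant structures and $H_0$ is invertible,
then $H_1H_0^{-1}$ is a recursion operator.

\subsection{Rational bidifferential operators}

Let $\mc B_0$ be the space of bidifferential operators
$B(v,w)=\sum b_{\alpha\beta}\,\partial^\alpha v\,\partial^\beta w$ over $\mc K$.
It is filtered by the total order, and $\gr\mc B_0=\mc K[k',l']$.
An operator $A\in\mc D$ acts on $\mc B_0$ in three commuting ways:
\begin{equation}\label{eq:three}
A_1B=B(Av,w)\,,\qquad A_2B=B(v,Aw)\,,\qquad A_3B=A\,B(v,w)\,.
\end{equation}
These multiply the symbol by $\sigma(A)(k')$, $\sigma(A)(l')$ and $\sigma(A)(k'+l')$.
In particular they are injective for $A\neq0$.

Taking the Ore localization for each of the three actions,
we obtain a space $\mc B\supset\mc B_0$ on which $Q$ acts in three ways.
Any two elements have common denominators, so the order and the symbol extend to $\mc B$.
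The graded space $\mb A=\gr\mc B$ is the localization of $\mc K[k',l']$
at the non-zero homogeneous polynomials in $k'$, in $l'$, and in $k'+l'$.
It is a unique factorization domain.
The three actions extend to actions of $\widehat Q$ on the completion $\widehat{\mc B}$.
The derivation $\partial_t$ acts on all these spaces and does not increase the order.

Let $\mc T_0\subset\mc T\subset\widehat{\mc T}$ be the spaces of arrays $B=(B^s_{ij})_{i,j,s=1}^N$
with entries in $\mc B_0$, $\mc B$, $\widehat{\mc B}$.
We view them as bilinear operators on $N$-vectors, so that \eqref{eq:three}
makes sense for matrices $A$.
We put
\begin{equation}\label{eq:ordT}
\ord B=\max\big(\ord B^s_{ij}+\nu_i+\nu_j-\nu_s\big)\,.
\end{equation}

\section{The vertex of an evolution equation}\label{sec:3}

\subsection{The vertex and recursion operators}

For $A=\sum a_\alpha\partial^\alpha\in\mc D$,
let $A'(v,w)=\sum(D_{a_\alpha}v)\,\partial^\alpha w$. Then
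\begin{equation}\label{eq:leib}
(AB)'(v,w)=A'(v,Bw)+A\,B'(v,w)\,.
\end{equation}
So $A\mapsto A'$ is a derivation, and it extends uniquely to a derivation $Q\to\mc B^N$.
By \eqref{eq:frechet} we have
\begin{equation}\label{eq:tprime}
(\partial_tA)'(v,w)=\partial_t(A')(v,w)+A'(D_Fv,w)
\end{equation}
for $A\in\mc D$. The difference of the two sides is a derivation,
so \eqref{eq:tprime} holds for all $A\in Q$.

\begin{definition}
The \emph{vertex} of equation \eqref{eq:ev} is the Hessian $h=(D_F)'\in\mc T_0$.
We consider it modulo the image of the operator
$$
\mc L=\partial_t+(D_F)_1+(D_F)_2-(D_F)_3\,.
$$
\end{definition}

Note that $h(v,w)=h(w,v)$, and that $\mc L$ commutes with the exchange of $v$ and $w$.

\begin{proposition}\label{prop:key}
Let $R$ be a recursion operator. Then $R_1,R_2,R_3$ commute with $\mc L$, and
$$
(R_2-R_3)h=\mc LR'\,,\qquad (R_1-R_3)h\in\mc L\mc T\,.
$$
\end{proposition}
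\begin{proof}
The first claim is immediate from \eqref{eq:rec}.
Apply $A\mapsto A'$ to \eqref{eq:rec}. By \eqref{eq:leib} and \eqref{eq:tprime},
\begin{multline*}
\partial_t(R')(v,w)+R'(D_Fv,w)\\
=h(v,Rw)+D_FR'(v,w)-R'(v,D_Fw)-R\,h(v,w)\,.
\end{multline*}
This is the first formula. The second follows by exchanging $v$ and $w$.
\end{proof}

\subsection{The vertex and linearizability}

From now until the end of Section \ref{sec:6},
equation \eqref{eq:ev} is genuinely multidimensional.
The operator $\mc L$ has order $m$, and its symbol is $M_1+M_2-M_3$. Its determinant is
$$
\Delta(k',l')=\prod_{i,j,s}\big(\omega_i(k')+\omega_j(l')-\omega_s(k'+l')\big)\,,
$$
where the $\omega_i$ are the eigenvalues of $M$.

\begin{lemma}\label{lem:res}
\begin{enumerate}[(a)]
\item
If $\Sigma_1,\Sigma_2$ are components of $\Sigma$ and $k\pm\Sigma_1\subset\Sigma_2$, then $k=0$.
\item
$\Delta$ is non-zero. It is not divisible by a non-constant polynomial
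in $k'$ alone, in $l'$ alone, or in $k'+l'$ alone.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) we have $k\pm\Sigma_1=\Sigma_2$, by dimension.
By scaling, the same holds with $\tau\cdot k$ in place of $k$.
Hence $\Sigma_2$ is invariant under the translations by $\tau\cdot k-k$, and so $k=0$.

Suppose that (b) fails. Since $d\geq2$, one of the vectors $k'$, $l'$, $k'+l'$
has a non-zero value for which $\Delta$ vanishes identically in the remaining variable.
Then some $k\in\Sigma$ lying over this value satisfies $k\pm\Sigma_1\subset\Sigma_2$
for suitable components. This contradicts (a).
\end{proof}

In particular $\sigma(\mc L)$ is injective. Hence $\mc L$ is injective on $\widehat{\mc T}$,
and $\sigma(\mc LB)=\sigma(\mc L)\sigma(B)$.

\begin{proposition}\label{prop:lin}
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $h\in\mc L\widehat{\mc T}$;
\item $h\in\mc L\mc T_0$;
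\item equation \eqref{eq:ev} is formally linearizable.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $0\neq\Gamma\in\widehat{\mc T}$ and $\mc L\Gamma\in\mc T_0$.
Then $\Delta\,\sigma(\Gamma)$ is polynomial.
By Lemma \ref{lem:res}(b), the denominators of $\sigma(\Gamma)$ are prime to $\Delta$,
so $\sigma(\Gamma)$ is polynomial.
We subtract from $\Gamma$ an element of $\mc T_0$ with this symbol, and repeat.
The orders of non-zero polynomial symbols are bounded below, so the process stops.
Thus (i) implies (ii). The converse is trivial.

Assume (iii), and write $\Phi_2=\frac12\Gamma(v,v)$ with $\Gamma$ symmetric.
The quadratic part of $\partial_t\Phi=F(\Phi)$ is $\mc L\Gamma=h$, which gives (ii).

Finally, let $\mc L\Gamma=h$ with $\Gamma\in\mc T_0$.
Then $\Gamma$ is symmetric, since $\mc L$ is injective.
Let $\Phi(s)=\sum s^j\Phi_j$ be the formal solution of the geodesic equation
$$
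\ddot\Phi=\Gamma_\Phi(\dot\Phi,\dot\Phi)\,,\qquad\Phi(0)=u\,,\quad\dot\Phi(0)=v\,.
$$
The subscript means that the coefficients are evaluated at $\Phi$.
Put $\varepsilon=\partial_t\Phi-F(\Phi)$.
Then $\dot\varepsilon=\partial_t\dot\Phi-(D_F)_\Phi\dot\Phi$,
and $\partial_t(g(\Phi))=(\partial_tg)(\Phi)+(D_g)_\Phi\varepsilon$ for $g\in\mc K$. Hence
$$
\ddot\varepsilon=(\mc L\Gamma-h)_\Phi(\dot\Phi,\dot\Phi)+2\Gamma_\Phi(\dot\varepsilon,\dot\Phi)
+(\text{terms linear in }\varepsilon)\,.
$$
The first term vanishes, and $\varepsilon(0)=\dot\varepsilon(0)=0$.
Therefore $\varepsilon=0$, and (iii) holds.
\end{proof}

\section{Symbols of recursion operators}\label{sec:4}

The symbol of a matrix recursion operator can be nilpotent or constant.
In this section we remove both difficulties by a change of basis over $\widehat Q$,
in the spirit of the classical decomposition by slopes.

Let $V=\widehat Q^N$ be the left $\widehat Q$-space of rows, and let
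$$
Tv=\partial_t(v)+v\circ D_F\,.
$$
A matrix acts on $V$ by right multiplication.
Equation \eqref{eq:rec} says that this action of $R$ commutes with $T$.

A \emph{norm} on a finite-dimensional $\widehat Q$-space $W$ is a function of the form
$\ord(\sum q_ie_i)=\max(\ord q_i+\nu_i)$, for some basis $e_i$ and some $\nu_i\in\mb Q$.
Any two norms differ by a bounded function.
An additive operator $A$ has \emph{order at most} $\rho$ if $\ord Av\leq\ord v+\rho$ for all $v$.
Its symbol of order $\rho$ is the induced operator on $\gr W$.
If the symbol is $\mb F$-linear, it is nilpotent if and only if
\begin{equation}\label{eq:nil}
\ord A^jv-j\rho\to-\infty\quad\text{for all }v\,,
\end{equation}
and this condition does not depend on the norm.
We say that $A$ has \emph{invertible symbol} if this holds for a suitable $\rho$,
which is then called the order of $A$.

The weights $\nu_i$ of Section \ref{sec:2} define the \emph{standard} norm on $V$.
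For this norm $T$ has order at most $m$ and symbol $M$.

\begin{lemma}\label{lem:irr}
Let $P$ be irreducible. Then $V$ and $Q^N$ have no $T$-invariant subspaces
other than $0$ and themselves.
Every non-zero recursion operator or invariant structure is invertible.
In particular, every non-constant recursion operator is non-degenerate.
\end{lemma}
\begin{proof}
If $W\subset V$ is $T$-invariant, then $\gr W$ is $M$-invariant of rank $\dim W$,
and its characteristic polynomial divides $P$. This proves the claim for $V$, hence for $Q^N$.
By \eqref{eq:rec} and \eqref{eq:inv}, the kernels of $R$ and $H$ are $T$-invariant.
\end{proof}

Let $R$ be a non-degenerate recursion operator.
We decompose $V$ into a direct sum of subspaces which are invariant under $T$ and $R$
and cannot be decomposed further. We call them \emph{blocks}.

\begin{lemma}\label{lem:block}
Every block $W$ has a norm with the following properties:
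\begin{enumerate}[(i)]
\item
$T$ has order at most $m$, and the eigenvalues of its symbol are roots of $P$;
\item
$R-c$ has invertible symbol for every $c\in\mb C$;
\item
for some $c_W\in\mb C$, either $R-c_W$ has non-zero order,
or it has order zero, the norm is integer valued, and the symbol has no eigenvalue in $\mb C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $c\in\mb C$ and put $A=R-c$. This operator is invertible.

\emph{Step 1. There are a norm satisfying \textup{(i)} and a number $\rho$
such that $A$ has order at most $\rho$ and its symbol is not nilpotent.
The norm is integer valued if $\rho=0$.}

As a module over the principal ideal domain $\widehat Q[A]$,
the space $W$ is a direct sum of cyclic modules \cite[Ch.3]{Jac43}.
Each of them has a basis $v,Av,\dots,A^{s-1}v$, with $A^sv=\sum_{i=1}^sa_iA^{s-i}v$.
Let $\rho$ be the maximum of the numbers $\frac1i\ord a_i$ over all summands.
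Give the basis vector $A^jv$ the order $j\rho$.
Then $A$ has order at most $\rho$.
Its symbol is a sum of companion matrices, one of which is not nilpotent.

Comparison with the standard norm gives $\ord T^jv\leq\ord v+jm+\mathrm{const}$. Put
$$
\ord'v=\max_{j\geq0}\,(\ord T^jv-jm)\,.
$$
By the Leibniz rule, $\ord'(qv)\leq\ord q+\ord'v$.
Applying this to $q^{-1}$, we get equality.
The function $\ord'$ has discrete values and differs from $\ord$ by a bounded function.
By completeness, a homogeneous basis of the associated graded space lifts to a basis of $W$,
so $\ord'$ is a norm.
For this norm $T$ has order at most $m$.
Since $A$ commutes with $T$, it still has order at most $\rho$,
and its symbol is not nilpotent by \eqref{eq:nil}.

Lift $P$ to an element of $\mc D[T]$.
Its symbol on $V$, for the standard norm, is zero by the Cayley-Hamilton theorem.
By \eqref{eq:nil}, its symbol on $W$ for the new norm is nilpotent. This gives (i).

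\emph{Step 2. If $A$ has order at most $\rho$ for some norm,
then its symbol is invertible or nilpotent.}

Write $\rho=a/b$ with $b>0$, and put $\Theta v=\partial_1^{-a}(A^bv)$.
This operator preserves each $W_s=\{v\mid\ord v\leq s\}$.
It is semilinear with respect to an automorphism of the ring $\{q\in\widehat Q\mid\ord q\leq0\}$,
over which the modules $W_s/W_{s-j}$ have finite length.
Apply Fitting's lemma to these modules and pass to the limit in $j$.
We get $W_s=W_s'\oplus W_s''$, where $\Theta$ is bijective on $W_s'$
and $\Theta^j$ tends to zero uniformly on $W_s''$. Therefore $W=W'\oplus W''$, where
$$
W'=\{v\mid\sup_{j\geq0}\ord\Theta^{-j}v<\infty\}\,,\qquad
W''=\{v\mid\ord\Theta^jv\to-\infty\}\,.
$$
We have $\ord\Theta^jv=\ord A^{bj}v-aj$ for $j\in\mb Z$.
So $W'$ and $W''$ are subspaces, and they are invariant under $T$ and $R$,
which have bounded order and commute with $A$.
Since $W$ is a block, $W=W'$ or $W=W''$.
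The symbol is invertible in the first case and nilpotent in the second.

\emph{Step 3.}
Apply Steps 1 and 2 with $c=0$.
If $\rho\neq0$, or if $\rho=0$ and the symbol has no eigenvalue in $\mb C$,
then (ii) and (iii) hold with $c_W=0$.
Otherwise let $c_W\in\mb C$ be an eigenvalue.
By Step 2, the symbol of order zero of $R-c_W$ is nilpotent.
Now apply Steps 1 and 2 with $c=c_W$.
We get a norm for which $R-c_W$ has invertible symbol,
and its order is negative by \eqref{eq:nil}. Then (ii) and (iii) hold.
\end{proof}

The symbols of $T$ and $R-c_W$ on $W$ are commuting matrices over $\mb F$.
The \emph{spectrum} of $W$ is the closure $S\subset\oK^n\times\oK$
of the set of points $(k',k_n,z)$ such that $k'$ is generic
and $(k_n,z)$ is a joint eigenvalue of these matrices at $k'$.
Each component of $S$ has dimension $d$ and lies over a component of $\Sigma$.
It is invariant under $(k,z)\mapsto(\tau\cdot k,\tau^\rho z)$,
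where $\rho$ is the order of $R-c_W$.

We shall use the following result.

\begin{theorem}[\cite{Gab81}]\label{thm:gabber}
Let $\mc A$ be a $\mb Z$-filtered $\mb Q$-algebra such that $\gr\mc A$ is commutative and Noetherian.
Let $W$ be a filtered $\mc A$-module such that $\gr W$ is finitely generated.
Then the radical of the annihilator of $\gr W$ is closed under the Poisson bracket of $\gr\mc A$.
\end{theorem}

\begin{lemma}\label{lem:spec}
The function $z$ is not constant on any component of $S$.
If $\rho=0$, the ideal of each component is closed under the bracket
\begin{equation}\label{eq:pb}
\{f,g\}=\sum_{i=1}^{n_0}\Big(\frac{\partial f}{\partial k_i}\,\partial_ig
-\frac{\partial g}{\partial k_i}\,\partial_if\Big)\,,
\end{equation}
where $\partial_i$ acts on the coefficients.
\end{lemma}
\begin{proof}
If $\rho\neq0$, the first claim follows from $z\neq0$ and the scaling.

Let $\rho=0$. Apply Theorem \ref{thm:gabber} to $\mc A=\widehat Q[T][z]$,
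where $T$ has order $m$, and $z$ is central of order $0$ and acts as $R-c_W$.
Then $\gr\mc A=\mb F[k_n,z]$, with bracket \eqref{eq:pb}.
For a radical ideal, being closed under the bracket is preserved
by contraction to $\mc K[k,z]$, by algebraic extension of scalars,
and by passing to a minimal prime. This proves the second claim.

Suppose that $z=f\in\oK$ on a component lying over $\{P_1=0\}$, with $P_1$ irreducible.
Then $\{P_1,z-f\}=-\sum_{i\leq n_0}(\partial_if)\frac{\partial P_1}{\partial k_i}$
is divisible by $P_1$. It has smaller degree, so it vanishes.
Since $\{P_1=0\}$ is not a cylinder, $\partial_if=0$ for all $i\leq n_0$.
Hence $f\in\mb C$, contrary to Lemma \ref{lem:block}(iii).
\end{proof}

\section{Equations with a recursion operator}\label{sec:5}

We begin with the geometric part of the argument.

\begin{lemma}\label{lem:rule}
Let $k,l,k+l$ be points of $\Sigma$ with coordinates in an algebraically closed
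field $\mb E\supset\oK$.
Suppose that $(k',l')$ has transcendence degree $2d-1$ over $\oK$,
and that each of $k'$, $l'$, $k'+l'$ has transcendence degree $d$.
Let $\lambda\in\mb E\setminus\oK$ be algebraic over each of $\oK(k')$, $\oK(l')$, $\oK(k'+l')$.
Then the Zariski closures $Z_1,Z_2,Z_3$ of $k$, $l$, $k+l$ over $\mc K_\lambda$
are cosets of the same linear subspace, of codimension $2$.
\end{lemma}
\begin{proof}
Over $\mc K_\lambda$, each of the three points has transcendence degree $d-1$,
and the pair $(k,l)$ has transcendence degree $2d-2$.
So $(k,l)$ is a generic point of $Z_1\times Z_2$, and $Z_1+Z_2\subset Z_3$.
By dimension, $Z_1+y=Z_3$ for every $y\in Z_2$.
Hence $Z_2$ lies in a coset of the group $\Lambda$ of translations preserving $Z_3$.
The same is true of $Z_1$.
In characteristic zero $\Lambda$ is a linear subspace, and $\dim\Lambda\leq\dim Z_3=d-1$.
The claim follows.
\end{proof}

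\begin{theorem}\label{thm:main}
Let \eqref{eq:ev} be a genuinely multidimensional evolution equation
with a non-degenerate recursion operator. Then one of the following holds:
\begin{enumerate}[(a)]
\item
the equation is formally linearizable;
\item
$m=1$, and the equation has a characteristic Lax pair;
\item
$m\geq2$, $d=2$, and $\Sigma$ has a component
$k_n=(\xi\cdot k')^{m-1}(\eta\cdot k')$, with $\xi,\eta\in\oK^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that (a) fails. By Proposition \ref{prop:lin}, $h\notin\mc L\widehat{\mc T}$.

Choose bases of the blocks which define the norms of Lemma \ref{lem:block},
and let $G$ be the matrix having these vectors as rows.
In the new basis, $D_F$ and $R$ are replaced by the block diagonal matrices
$(\partial_t(G)+GD_F)G^{-1}$ and $GRG^{-1}$.
The map $B\mapsto G\,B(G^{-1}v,G^{-1}w)$ intertwines $\mc L,R_1,R_2,R_3$
with the corresponding operators for the new matrices.
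So $\widehat{\mc T}$ is a direct sum of invariant subspaces,
indexed by triples of blocks $(W_1,W_2,W_3)$, where $W_3$ corresponds to the output.
We filter them by \eqref{eq:ordT}, with the new weights.
On each of them $\sigma(\mc L)$ is injective,
by Lemma \ref{lem:block}(i) and Lemma \ref{lem:res}(b).

Fix a triple for which the component of $h$ is not in the image of $\mc L$.
Its class contains an element $h_0$ whose symbol $a$ is not in the image of $\sigma(\mc L)$.
Indeed, otherwise we could lower its order indefinitely,
and the corrections would converge to a preimage.

Replace $R$ by $R-c_{W_3}$.
Let $\rho_i$ be its order on $W_i$,
and let $r_i$ be the symbol of $R_i$ on the chosen summand.
The $r_i$ are invertible and commute with $\sigma(\mc L)$.
By Proposition \ref{prop:key}, $(R_i-R_3)h_0$ lies in the image of $\mc L$ for $i=1,2$.
If $\rho_i\neq\rho_3$, its symbol is $r_ia$ or $-r_3a$,
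and then $a$ lies in the image of $\sigma(\mc L)$, which is false.
Hence all the $\rho_i$ are equal to the same number $\rho$, and
\begin{equation}\label{eq:symb}
(r_1-r_3)a=(r_2-r_3)a=0\quad\text{in }\mc W=\operatorname{Coker}\sigma(\mc L)\,.
\end{equation}

The vector $\sigma(\mc L)^{-1}a$ has a pole along some prime element $\pi$ of $\mb A$.
We may take $\pi$ to be an irreducible polynomial.
It divides $\det\sigma(\mc L)$, so it is homogeneous.
It is not a unit of $\mb A$, so it is not a polynomial in $k'$, $l'$ or $k'+l'$ alone.
Let $\mb E$ be the algebraic closure of the residue field at $\pi$.
The images of $k',l'$ in $\mb E$ then have the transcendence degrees
required in Lemma \ref{lem:rule}.

The localization $\mc W_\pi$ has finite length, and $a\neq0$ in it.
By \eqref{eq:symb} and Fitting's lemma, $\mc W_\pi$ has a non-zero direct summand
on which $r_1-r_3$ and $r_2-r_3$ are nilpotent.
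By Nakayama's lemma, $\mc W_\pi/(\pi,r_1-r_3,r_2-r_3)\neq0$.
The symbols of $T$ and $R$ on the three blocks give six commuting matrices over $\mb E$.
They have a common eigenvector in the dual of this quotient, extended to $\mb E$.
The eigenvalues $\omega_i,\lambda_i$ satisfy
$$
\omega_1+\omega_2=\omega_3\,,\qquad\lambda_1=\lambda_2=\lambda_3=:\lambda\,.
$$
Put $k=(k',\omega_1)$ and $l=(l',\omega_2)$.
Then $(k+l,\lambda)$ is a generic point of a component $S_0$ of the spectrum of $W_3$,
lying over a component $\Sigma_0$ of $\Sigma$.
By Lemma \ref{lem:spec}, $\lambda\notin\oK$.
By Lemma \ref{lem:rule}, the fibre of $S_0$ over $z=\lambda$ has a component $Z_3$
which is an affine subspace of codimension $2$.
The closure of $Z_3$ over $\oK$ is $\Sigma_0$.
Since $P$ is monic in $k_n$, the subspace $Z_3$ contains no line parallel to the $k_n$-axis.

Suppose that $\rho\neq0$. The scalings of $Z_3\times\{\lambda\}$ are dense in $S_0$,
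so those of $Z_3$ are dense in $\Sigma_0$.
Hence $Z_3$ projects onto a hyperplane of the $k'$-space which misses the origin.
We can therefore write it as $\xi\cdot k'=1$, $k_n=\eta\cdot k'$.
By scaling, $\Sigma_0$ is given by $k_n=(\xi\cdot k')^{m-1}(\eta\cdot k')$.
By unique factorization, $\xi$ and $\eta$ can be rescaled so that this equation
has linear factors defined over $\oK$.
If $m=1$ or $d\geq3$, then $\Sigma_0$ is a cylinder. So we are in case (c).

Suppose that $\rho=0$. Then $Z_3$ is invariant under scaling, so it is a linear subspace.
If $m\geq2$, it is a graded subspace not containing the $k_n$-axis.
Then $\Sigma_0=\{k_n=0\}$ is a cylinder, which is excluded. So $m=1$.
By Lemma \ref{lem:spec}, the ideal of $Z_3$ in $\mc K_\lambda[k]$
is closed under the bracket \eqref{eq:pb}, since $z$ is central.
This ideal is generated by two linear forms, which we write in reduced echelon form:
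$$
X=k_i+\sum_{s\neq i,j}\alpha_sk_s\,,\qquad Y=k_j+\sum_{s\neq i,j}\beta_sk_s\,.
$$
The linear form $\{X,Y\}$ lies in the ideal and involves neither $k_i$ nor $k_j$.
Hence it is zero.
So the vector fields with symbols $X$ and $Y$ commute, and (b) holds.
\end{proof}

\begin{corollary}\label{cor:poisson}
Let \eqref{eq:ev} be genuinely multidimensional.
\begin{enumerate}[(a)]
\item
Suppose that the equation has invariant structures $H_0,H_1$
such that $H_0$ and all $H_1-cH_0$, $c\in\mb C$, are invertible.
Then the conclusion of Theorem \ref{thm:main} holds.
If $P$ is irreducible, it suffices that $H_0,H_1$ be linearly independent over $\mb C$.
\item
Suppose that $m\geq2$ and $d\geq3$,
or that $m=1$, $d\geq4$ and each component of $\Sigma$ is projectively smooth.
If the equation has a non-degenerate recursion operator, then it is formally linearizable.
\end{enumerate}
\end{corollary}
\begin{proof}
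For (a), take $R=H_1H_0^{-1}$ and use Lemma \ref{lem:irr}.
For (b), recall that a smooth hypersurface of degree at least $2$ in $\mb P^d$
contains no linear space of dimension greater than $(d-1)/2$.
A characteristic Lax pair gives linear spaces of dimension $d-2$, so it requires $d\leq3$.
\end{proof}

\begin{remark}
Case (c) does occur. Consider the system
$$
a_t=2a_{xy}\,,\qquad b_t=2b_{xy}\,,\qquad c_t=c_{xy}+a_yb-ab_y\,.
$$
A direct check shows that
$(\alpha,\beta,\gamma)\mapsto(2\alpha_x,\,2\beta_x,\,\gamma_x+b\alpha-a\beta)$
is a non-degenerate recursion operator.
The system is not formally linearizable, since its vertex has order $1$,
while the non-zero elements of $\mc L\mc T_0$ have order at least $2$.
\end{remark}

\begin{remark}
For systems, the vector fields in case (b) need not depend on $u$.
For the self-dual Yang-Mills equations, for instance,
they are the constant leading parts of the usual Lax operators.
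We do not construct such matrix terms in general.
For scalar equations they are not needed, as we show next.
\end{remark}

\section{Scalar equations}\label{sec:6}

In this section we consider a single equation of order $N$,
\begin{equation}\label{eq:scalar}
\partial_t^Nu=f\,.
\end{equation}
We write it in the form \eqref{eq:ev}, with unknowns $\partial_t^ju$ of weight $j$,
$0\leq j<N$, and $m=1$. Then $P$ is the usual principal symbol.
We assume that $P$ is irreducible over $\oK$ and that $\Sigma$ is not a cylinder.
In particular $N\geq2$.
The equation is \emph{semilinear} if the coefficients of $P$
depend on the independent variables only.
Repeated indices are summed from $1$ to $n$.

\subsection{Contact forms}

We identify $\Omega=\mc D^N\subset V$ with the module of contact forms on the equation.
The vertical differential is $\delta g=D_g$, and $\partial_n$ acts as $T$.
Over $\mc D[T]$, the module $\Omega$ is generated by $e=\delta u$,
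with one relation $Le=0$, where $L$ is the linearization of \eqref{eq:scalar}.
Let $\Omega_j$ be the filtration by order. Then $\gr\Omega=\mc K[k]/(P)$.
Tensor products are taken over $\mc K$, and the $\partial_i$ act on them by the Leibniz rule.
The ring $\gr(\Omega\otimes\Omega)$ is the ring of functions on $\Sigma\times\Sigma$,
which is a domain. On it, $L$ acts as multiplication by
$$
p=P(k+l)\,.
$$
The components of $p$ of bidegrees $(N,0)$ and $(0,N)$ vanish.
Those of bidegrees $(N-1,1)$ and $(1,N-1)$ are $l\cdot\nabla P(k)$ and $k\cdot\nabla P(l)$.
They are non-zero, because $\Sigma$ does not lie in a hyperplane.

We have $\mc T_0=(\Omega\otimes\Omega)^N$, and
$$
\mc L(\beta,T\beta,\dots,T^{N-1}\beta)=(0,\dots,0,L\beta)\,.
$$
Hence the inclusion of the last component identifies
the cokernel of $L$ on $\Omega\otimes\Omega$ with $\mc T_0/\mc L\mc T_0$.
The same holds for symbols.
The vertex becomes the Hessian of $f$, namely $h=-(\delta L)e\in\Omega_N\otimes\Omega_N$.

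A recursion operator restricts to a $\mc D[T]$-linear map
from a non-zero submodule of $\Omega$ to $\Omega$.
Conversely, by Lemma \ref{lem:irr}, every such map extends to a recursion operator.
Contact transformations preserve $\Omega$, the ring $\mc D[T]$ of total differential operators,
and the characteristic variety.
So the existence of a non-constant recursion operator is a contact invariant property.

\begin{theorem}\label{thm:scalar}
Suppose that equation \eqref{eq:scalar} has a non-constant recursion operator,
or two linearly independent invariant structures.
\begin{enumerate}[(a)]
\item
Near a generic point, either the equation is contact equivalent to a linear one,
or it has a characteristic Lax pair and is not contact equivalent to any semilinear equation.
\item
The symbol of the Hessian $h$ vanishes on the diagonal of $\Sigma\times\Sigma$.
\end{enumerate}
\end{theorem}

By Lemma \ref{lem:irr} and contact invariance,
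part (a) follows from Theorem \ref{thm:main} and Propositions \ref{prop:contact}
and \ref{prop:semi} below. Part (b) is proved in Section \ref{sec:6.3}.

\subsection{Linearization by a contact transformation}

\begin{proposition}\label{prop:contact}
If \eqref{eq:scalar} is formally linearizable, then near a generic point
it is contact equivalent to a linear equation.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:lin}, $h=L\Gamma$ for a symmetric $\Gamma\in\Omega\otimes\Omega$.
Order the bidegrees lexicographically, starting with the second factor.
If $\gamma(k,l)$ is the leading term of $\Gamma$,
then the leading term of $L\Gamma$ is $\gamma(k,l)\,k\cdot\nabla P(l)$.
Since $h\in\Omega\otimes\Omega_N$, we get $\Gamma\in\Omega\otimes\Omega_1$.
By symmetry,
$$
\Gamma=\xi^j\otimes\partial_je+\eta\otimes e\,,\qquad\xi^j,\eta\in\Omega_1\,,\qquad
\xi^j\wedge\partial_je+\eta\wedge e=0\,.
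$$

Since $(\delta L)e+L\Gamma=0$, there is a unique map $\nabla:\Omega\to\Omega\otimes\Omega$
which commutes with all $\partial_i$ and satisfies
$\nabla(g\omega)=\delta g\otimes\omega+g\nabla\omega$ and $\nabla e=\Gamma$.
Its curvature is $\mc D[T]$-linear, so $L$ kills $\nabla^2e\in\Omega^{\otimes3}$.
But $L$ is injective on $\Omega^{\otimes3}$, because $P(k+l+q)$ is non-zero
on the irreducible variety $\Sigma^3$. Hence $\nabla^2e=0$.
Taking the coefficients of $\partial_ie$ and $e$, we get
$$
\delta\xi^i=\xi^j\wedge\partial_j\xi^i\,,\qquad\delta\eta=\xi^j\wedge\partial_j\eta\,.
$$
Let $\mathrm d=\delta+\mathrm dx_j\wedge\partial_j$ be the de Rham differential,
and put $\theta^j=\mathrm dx_j+\xi^j$. Then
$$
\mathrm d\theta^i=\theta^j\wedge\partial_j\xi^i\,,\qquad
\mathrm d\eta=\theta^j\wedge\partial_j\eta\,,\qquad
\mathrm de=\theta^j\wedge\partial_je+\eta\wedge e\,.
$$
These forms live on a jet space of finite order.
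By the Frobenius theorem, near a generic point
the $\theta^j$ span the same space as the differentials of some functions $y_1,\dots,y_n$.
The form $\eta$ is closed along the leaves, so there is $\mu\neq0$
with $\mathrm d\mu\equiv-\mu\eta$ modulo the $\theta^j$.
Then $\mu e$ is closed along the leaves, and so
$$
\mu e=\mathrm dU-p_j\,\mathrm dy_j
$$
for some functions $U,p_j$.
The forms $\mathrm dy_j$ and $\mathrm dU$ lie in the span of the $\mathrm dx_i$ and $\Omega_1$.
Hence $y_j$ and $U$ depend only on the $1$-jet of $u$, and then so do $p_j$ and $\mu$.
Thus $(y,U,p)$ is a contact transformation.
The matrix $(\partial_iy_j)$ is invertible, so the $y_j$ can serve as independent variables.

Let $D_j=D_j^i\partial_i$ be the new total derivatives.
The new vertical differential is $\tilde\delta g=\delta g-(\partial_jg)\xi^j$,
and $\tilde\delta U=\mu e$. Define
$$
\tilde\nabla\omega=\nabla\omega-\xi^j\otimes\partial_j\omega\,.
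$$
It satisfies the Leibniz rule with respect to $\tilde\delta$, and $\tilde\nabla(\mu e)=0$.
Moreover,
$$
\tilde\nabla D_j\omega-D_j\tilde\nabla\omega
=(\tilde\delta D_j^i+D_j\xi^i)\otimes\partial_i\omega=0\,,
$$
because $\tilde\delta D_j^i=\tilde\delta D_jx_i=D_j\tilde\delta x_i=-D_j\xi^i$.
So $\tilde\nabla$ kills the forms $\tilde\delta U_\alpha$ for all the derivatives $U_\alpha$ of $U$.

Solve the transformed equation for one derivative of order $N$, say $U_\beta=g(y,U_\alpha)$.
Then $\tilde\delta U_\beta=\sum\frac{\partial g}{\partial U_\alpha}\tilde\delta U_\alpha$,
and the forms on the right are linearly independent.
Applying $\tilde\nabla$, we get $\tilde\delta\frac{\partial g}{\partial U_\alpha}=0$.
Hence $g$ is an affine function of the $U_\alpha$, with coefficients depending on $y$ only.
\end{proof}

\subsection{Dependence of the symbol on the unknown}\label{sec:6.3}

Let $R$ be a non-constant recursion operator.
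Its symbol for the standard norm commutes with the companion matrix $M$.
So it is a polynomial in $M$, that is, a homogeneous rational function $r$ on $\Sigma$.
Every non-zero symbol of this kind is invertible.
If $r\in\mb C$, we replace $R$ by $R-r$, which has negative order.
Then $V$ is a single block, and the standard norm has the properties of Lemma \ref{lem:block}.
By Lemma \ref{lem:spec}, $r$ is not constant on $\Sigma$.

Let $h_0\in h+L(\Omega\otimes\Omega)$, and let $a$ be its symbol.
Taking symbols in Proposition \ref{prop:key}, we find that
\begin{equation}\label{eq:div}
p\quad\text{divides}\quad\big(r(k)-r(l)\big)a\quad\text{and}\quad\big(r(l)-r(k+l)\big)a\,,
\end{equation}
after inverting the non-zero homogeneous polynomials in $k'$, in $l'$ and in $k'+l'$.

\begin{proof}[Proof of Theorem \ref{thm:scalar}(b)]
Take $h_0=h$. Let $k\in\Sigma$ be generic,
and let $\mathfrak m$ be the maximal ideal of the smooth point $(k,k)$ of $\Sigma\times\Sigma$.
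We have $p\in\mathfrak m^2$, since $P(2k)=0$ and $\nabla P(2k)$ vanishes on $T_k\Sigma$.
On the other hand $r(k)-r(l)\notin\mathfrak m^2$, since $r$ is not constant.
By \eqref{eq:div}, $a\in\mathfrak m$.
\end{proof}

\begin{proposition}\label{prop:semi}
If \eqref{eq:scalar} is semilinear and has a non-constant recursion operator,
then it is formally linearizable.
\end{proposition}
\begin{proof}
Suppose not. By semilinearity, $h\in\Omega_{N-1}\otimes\Omega_{N-1}$.
If $\sigma(h)$ is not divisible by $p$, put $h_0=h$.
Otherwise $\sigma(h)=p\gamma$, and comparing the degrees in $k$ and in $l$ gives $\gamma\in\mc K$.
In this case put $h_0=h-L(\gamma\,e\otimes e)$, which is non-zero and has order less than $N$.
In both cases the symbol $a$ of $h_0$ is symmetric,
has degree at most $N-1$ in each of $k$ and $l$, and is not divisible by $p$.

Put $\phi=a/p$.
The scheme $\{p=0\}\subset\Sigma\times\Sigma$ is a complete intersection,
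so it has no embedded components.
By Lemma \ref{lem:res}(b), each of its components dominates $\Sigma$ under $k$, $l$ and $k+l$.
Hence $\phi$ has a pole along one of these components.
We shall show that it has none.

By the proof of Theorem \ref{thm:main}, $r$ has degree $0$,
and a component of its generic level set is a linear subspace of codimension $2$.
The other components are conjugate to it.
Let $\mc C$ be the smooth projective curve whose function field
is the algebraic closure of $\oK(r)$ in $\oK(\Sigma)$.
The linear subspaces are the fibres of a vector bundle $E\to\mc C$,
and the natural map $E\to\Sigma$ is birational. We regard $\phi$ as a function on $E\times E$.

Consider a polar divisor of $\phi$ which dominates both factors.
By \eqref{eq:div}, $r(k)=r(l)=r(k+l)$ on it.
By Lemma \ref{lem:rule}, $k$ and $l$ lie in parallel, hence equal, linear subspaces.
So the divisor is $Z=E\times_{\mc C}E$.
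The pole is simple by \eqref{eq:div}, because $r(k)-r(l)$ vanishes to first order along $Z$.
By Lemma \ref{lem:res}(a), any other polar divisor is given by $k=0$ or by $l=0$.

All these divisors are invariant under separate scalings of $k$ and $l$.
So $\phi$ is a finite sum of functions $\phi_{ij}$ of bidegree $(i,j)$,
with no worse poles than $\phi$.
Since $p$ has degree exactly $N-1$ in each variable, we have $i,j\leq0$.
For generic $l$, the function $\phi_{ij}(\,\cdot\,,l)$ is a section of $\mc O(i)$ on $\mb PE$,
with at most a simple pole along one fibre.
The preimage of a generic plane section of $\mb P\Sigma$ is an irreducible curve of degree $N\geq2$,
which meets this fibre once.
If $i<0$, then $iN+1<0$, so the section vanishes on these curves and $\phi_{ij}=0$.
The same holds if $j<0$.

Thus $\phi$ has bidegree $(0,0)$.
It is regular, hence constant, on the product of two distinct fibres of $\mb PE$.
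So it is a symmetric function on $\mc C\times\mc C$, with at most a simple pole along the diagonal.
A symmetric function has even order along the diagonal.
Hence $\phi$ has no pole along $Z$, which is a contradiction.
\end{proof}

\begin{remark}
For second order quasilinear equations with coefficients depending on the first derivatives,
Theorem \ref{thm:scalar}(b) is the condition of linear degeneracy \cite{FM15}.
The dispersionless KP equation $u_{tt}=u_{xy}-(uu_x)_x$
has $\sigma(h)=-(k_x+l_x)^2$,
and the Boyer-Finley equation $(e^u)_{tt}=u_{xy}$ has $\sigma(h)=-(k_t+l_t)^2$.
So neither has a non-constant recursion operator.

The Pavlov equation $u_{tt}+u_{xy}+u_xu_{xt}-u_tu_{xx}=0$ has the recursion operator
$v\mapsto\partial_x^{-1}(v_t+u_xv_x-u_{xx}v)$, see \cite{Ser17}.
Its symbol is $r=k_t/k_x+u_x$, and the level sets of $r$ give the known Lax pair
$$
X_\lambda=\partial_t-(\lambda-u_x)\partial_x\,,\qquad
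Y_\lambda=\partial_y-(u_t+\lambda u_x-\lambda^2)\partial_x\,.
$$
For the relation of such Lax pairs to Einstein-Weyl and self-dual geometry, see \cite{CK21}.
\end{remark}

\section{Example: the Kadomtsev-Petviashvili equation}\label{sec:7}

The KP equation
\begin{equation}\label{eq:kp}
(4u_t-u_{xxx}-6uu_x)_x=3u_{yy}
\end{equation}
is a non-local evolution equation in $t$, so it is not of the form \eqref{eq:ev}.
Proposition \ref{prop:key} still applies to it.
The role of $D_F$ is played by the rational operator
$$
D=\tfrac14\big(\partial_x^3+6\,\partial_x\circ u+3\,\partial_x^{-1}\partial_y^2\big)\,.
$$

Let $\mc K$ be a field with commuting derivations $\partial_x,\partial_y,\partial_t$
and field of constants $\mb C$, which contains a solution $u$ of \eqref{eq:kp}.
Let $Q$ be the skewfield of fractions of $\mc K[\partial_x,\partial_y]$.
We assume given a derivation $\mc K\to Q$, $f\mapsto D_f$,
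which satisfies $D_u=1$ and \eqref{eq:frechet}, with $D$ in place of $D_F$.
The field of differential functions on equation \eqref{eq:kp} is an example.
Indeed, the operators $q\mapsto\partial_xq$, $q\mapsto\partial_yq$ and $q\mapsto\partial_t(q)+qD$
on $Q$ commute, and $q=1$ solves the linearization of \eqref{eq:kp} with respect to them.
The assumption also allows non-local variables, such as $\partial_x^{-1}u_y$.

\begin{theorem}\label{thm:kp}
\begin{enumerate}[(a)]
\item
If $R\in Q$ and $\partial_t(R)=[D,R]$, then $R\in\mb C$.
\item
If $H\in Q$ and $\partial_t(H)=DH+HD^*$, then $H\in\mb C\,\partial_x$.
\end{enumerate}
\end{theorem}
\begin{proof}
We give $\partial_x$ and $\partial_y$ the orders $1$ and $2$,
and define $\mc B$ and $\mb A$ with these weights.
The operator $D$ has order $3$ and symbol $\omega(k)=\frac14(k_x^3+3k_y^2/k_x)$.
The vertex is $h=\frac32\partial_x(vw)$.
The symbol of $\mc L$ is the non-zero function $\Delta=\omega(k)+\omega(l)-\omega(k+l)$.
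The proof of Proposition \ref{prop:key} gives $(R_2-R_3)h=\mc LR'$.

We claim that if $0\neq A\in Q$ and $(A_2-A_3)h\in\mc L\mc B$,
then the symbol $s$ of $A$ lies in $\mc K$.
Indeed, $\Delta$ divides $(k_x+l_x)\big(s(l)-s(k+l)\big)$ in $\mb A$.
Consider the birational map $\kappa(\alpha,\beta)=(\alpha-\beta,\alpha^2-\beta^2)$. We have
$$
\omega(\kappa(\alpha,\beta))=\alpha^3-\beta^3\,,\qquad
\kappa(\alpha,\beta)+\kappa(\beta,\gamma)=\kappa(\alpha,\gamma)\,.
$$
So $\Delta$ vanishes when $k,l$ are $\kappa(\alpha,\beta),\kappa(\beta,\gamma)$, in either order.
The denominators of $\mb A$ do not vanish identically there. Hence
$$
s(\kappa(\beta,\gamma))=s(\kappa(\alpha,\gamma))=s(\kappa(\alpha,\beta))\,.
$$
Thus $s\circ\kappa$ depends on neither argument, which proves the claim.

Applying the claim to $R\neq0$, we get $R=c+A$, where $c\in\mc K$ and $\ord A<0$.
In the equation $\partial_t(R)=[D,c]+[D,A]$,
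the terms $\partial_t(R)$ and $[D,A]$ have order at most $1$.
The symbol of $[D,c]$ in order $2$ is $\frac{\partial\omega}{\partial k_x}\partial_xc$.
So $\partial_xc=0$. Then
$$
(c_2-c_3)h=\tfrac32\big(\partial_x(vcw)-c\,\partial_x(vw)\big)=0\,.
$$
Hence $(A_2-A_3)h\in\mc L\mc B$.
Since $A$ has negative order, the claim gives $A=0$.
The equation for $R=c$ now reads
$$
\partial_x\circ c_t=\tfrac34\,(2c_y\partial_y+c_{yy})\,.
$$
Therefore $c_t=c_y=0$, and $c\in\mb C$. This proves (a).

Finally, $D\partial_x+\partial_xD^*=0$.
So $H\partial_x^{-1}$ is a recursion operator, and (b) follows from (a).
\end{proof}

Thus the KP equation has no second Poisson structure given by a rational operator,
whatever its order or its singularities in $u$.
In particular, no Dirac reduction leading to such an operator can provide one.

\begin{thebibliography}{DSKV14}

\bibitem[CK21]{CK21}
D.M.J. Calderbank, B. Kruglikov,
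\emph{Integrability via geometry: dispersionless differential equations in three and four dimensions},
Comm. Math. Phys. \textbf{382} (2021), 1811--1841.

\bibitem[DSK13]{DSK13}
A. De Sole, V.G. Kac,
\emph{Non-local Poisson structures and applications to the theory of integrable systems},
Jpn. J. Math. \textbf{8} (2013), 233--347.

\bibitem[DSKV14]{DSKV14}
A. De Sole, V.G. Kac, D. Valeri,
\emph{Dirac reduction for Poisson vertex algebras},
Comm. Math. Phys. \textbf{331} (2014), 1155--1190.

\bibitem[FM15]{FM15}
E.V. Ferapontov, J. Moss,
\emph{Linearly degenerate partial differential equations and quadratic line complexes},
Comm. Anal. Geom. \textbf{23} (2015), 91--127.

\bibitem[Gab81]{Gab81}
O. Gabber,
\emph{The integrability of the characteristic variety},
Amer. J. Math. \textbf{103} (1981), 445--468.

\bibitem[Jac43]{Jac43}
N. Jacobson,
\emph{The theory of rings}, Amer. Math. Soc., 1943.

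\bibitem[Kap99]{Kap99}
M. Kapranov,
\emph{Rozansky-Witten invariants via Atiyah classes},
Compositio Math. \textbf{115} (1999), 71--113.

\bibitem[Mag78]{Mag78}
F. Magri,
\emph{A simple model of the integrable Hamiltonian equation},
J. Math. Phys. \textbf{19} (1978), 1156--1162.

\bibitem[MS12]{MS12}
M. Marvan, A. Sergyeyev,
\emph{Recursion operators for dispersionless integrable systems in any dimension},
Inverse Problems \textbf{28} (2012), 025011.

\bibitem[NNS05]{NNS05}
F. Neyzi, Y. Nutku, M.B. Sheftel,
\emph{Multi-Hamiltonian structure of Plebanski's second heavenly equation},
J. Phys. A \textbf{38} (2005), 8473--8485.

\bibitem[Olv93]{Olv93}
P.J. Olver,
\emph{Applications of Lie groups to differential equations}, 2nd ed., Springer, 1993.

\bibitem[SF88]{SF88}
P.M. Santini, A.S. Fokas,
\emph{Recursion operators and bi-Hamiltonian structures in multidimensions. I},
Comm. Math. Phys. \textbf{115} (1988), 375--419.

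\bibitem[Ser17]{Ser17}
A. Sergyeyev,
\emph{A simple construction of recursion operators for multidimensional dispersionless integrable systems},
J. Math. Anal. Appl. \textbf{454} (2017), 468--480; arXiv:1501.01955.

\bibitem[ZK84]{ZK84}
V.E. Zakharov, B.G. Konopelchenko,
\emph{On the theory of recursion operator},
Comm. Math. Phys. \textbf{94} (1984), 483--509.

\bibitem[ZS88]{ZS88}
V.E. Zakharov, E.I. Schulman,
\emph{On additional motion invariants of classical Hamiltonian wave systems},
Physica D \textbf{29} (1988), 283--320.

\end{thebibliography}

\end{document}
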